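\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\BNC}{\mathcal{BNC}}
\newcommand{\tl}{\triangleleft}
\newcommand{\qand}{\quad\text{and}\quad}

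\begin{document}

\title{Conditionally bi-free cumulants with amalgamation via a Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Gu and Skoufranis that characterizes conditionally bi-free independence with amalgamation by cumulants. The reduced free product is placed inside a tensor algebra, where each left or right operator is the sum of a multiplication operator and a twisted derivation. Iterating these derivations gives a closed formula for both families of cumulants, from which the vanishing of mixed cumulants can be read off. The scalar-valued and one-state theorems are obtained as special cases.
\end{abstract}

\maketitle

\section{Introduction}

Bi-free independence was defined by Voiculescu \cite{V2014} through left and right actions on a reduced free product. Mastnak and Nica \cite{MN} proposed the corresponding cumulants, and Charlesworth, Nelson, and Skoufranis proved that these characterize bi-freeness, first over the scalars \cite{CNS1} and then over an algebra $\B$ \cite{CNS2}. Gu and Skoufranis \cite{GS1,GS2} combined this theory with conditional freeness \cite{BLS,P}. The main result of \cite{GS2}, Theorem 6.4 there, states that a family of pairs of $\B$-algebras is conditionally bi-free (c-bi-free) over $(\B,\D)$ exactly when its mixed bi-free cumulants $\kappa$ and its mixed c-bi-free cumulants $\K$ are zero.

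The proof in \cite{GS2} expands moments as signed sums over laterally refined and capped shaded diagrams. It takes the identification of the coefficients from \cite{GS1} and the statement for $\kappa$ from \cite{CNS2}, and it requires a construction of operators with prescribed cumulants. Charlesworth \cite{C} later found characterizations by alternating centred moments, along with a direct computation of such moments on the scalar free product. His conditional and amalgamated versions start from the cumulant characterizations. Diagrams are again the tool in the recent scalar-valued generalization of Liu and Zheng \cite{LZ}.

Our goal is to prove the theorem by computing the cumulants on the free product outright. The free product consists of the alternating words in a tensor algebra $\T$, and its two states extend to algebra homomorphisms $\fp\colon\T\to\B$ and $\fq\colon\T\to\D$. An operator $Z$ from the $k^{\mathrm{th}}$ factor acts as multiplication by $Z(1)$ plus a twisted derivation $\partial_Z$ of $\T$. We show that $\kappa$ and $\K$ are the images under $\fp$ and $\fq$ of the single element
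\[
\partial_{Z_1}\cdots\partial_{Z_{n-1}}\bigl(Z_n(1)\bigr)\in\T .
\]
Since $\partial_Z$ annihilates the subalgebra generated by any other factor, this element is zero for a mixed tuple. No diagrams, coefficient identities, or earlier cases of the theorem are needed. The only result we quote is the bi-multiplicativity of $\kappa$, which does not concern independence and serves only to match our definition of the cumulants with that of \cite{GS2} (see Remark \ref{rem:same}).

Several ingredients have precedents. Reading cumulants from operators on a full Fock space goes back to \cite{V1986}; see \cite{GSS} for the model with creation, annihilation, and gauge operators and \cite{MN} for the two-faced setting. Building partitions one node at a time is also the idea behind the diagrams of \cite{CNS1}. The product rule satisfied by $\partial_Z$ is that of Fox's free differential calculus \cite{F}, and derivations on free algebras are used to encode recursions for Boolean cumulants in \cite{CLS}. The converse implication is the usual comparison with a free product model.

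Four sections follow this introduction. Section \ref{sec:prelim} recalls c-bi-free independence and the cumulants. Section \ref{sec:deriv} introduces the maps $\partial_Z$. Section \ref{sec:moment} proves a moment-cumulant formula in $\T$ (Theorem \ref{thm:moment}) and deduces the formula above. Section \ref{sec:main} proves the theorem of Gu and Skoufranis (Theorem \ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $\B\subset\D$ are complex algebras with a common unit, and empty products equal $1$.

\subsection{Conditionally bi-free independence with amalgamation}

We work in the setting of \cite[Section 3]{GS2}.

\begin{defn}
A \emph{$\B$-$\B$-non-commutative probability space with a pair of $(\B,\D)$-valued expectations}, or \emph{space} for short, is a quadruple $(\A,\bE,\bF,\varepsilon)$ as follows. The algebra $\A$ is unital, and $\varepsilon\colon\B\otimes\B^{\mathrm{op}}\to\A$ is a unital homomorphism that is injective on each factor. We write $L_b=\varepsilon(b\otimes1)$ and $R_b=\varepsilon(1\otimes b)$. The maps $\bE\colon\A\to\B$ and $\bF\colon\A\to\D$ are unital and linear, and each $\Phi\in\{\bE,\bF\}$ satisfies
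\[
\Phi(L_bR_{b'}Z)=b\,\Phi(Z)\,b'\qand\Phi(ZL_b)=\Phi(ZR_b)\qquad(b,b'\in\B,\ Z\in\A).
\]
The commutants of $\{R_b\}_{b\in\B}$ and $\{L_b\}_{b\in\B}$ in $\A$ are denoted by $\A_\ell$ and $\A_r$ respectively. A \emph{pair of $\B$-algebras} consists of a subalgebra of $\A_\ell$ containing every $L_b$ and a subalgebra of $\A_r$ containing every $R_b$.
\end{defn}

By a \emph{two-state bimodule} we mean a direct sum of $\B$-$\B$-bimodules $\X=\B\oplus\X^\circ$, with its projection $\fp\colon\X\to\B$ and a bimodule map $\fq\colon\X\to\D$ such that $\fq(1)=1$. The algebra $\L(\X)$ of linear operators on $\X$ is then a space, with $L_bx=bx$, $R_bx=xb$, $\bE(Z)=\fp(Z(1))$, and $\bF(Z)=\fq(Z(1))$. Thus $\L_\ell(\X)$ consists of the right $\B$-linear operators and $\L_r(\X)$ of the left $\B$-linear ones.

We describe the product of \cite[Construction 3.6]{GS2} as a subspace of a tensor algebra.

\begin{cons}\label{cons:product}
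Let $\{(\X_k,\X_k^\circ,\fp_k,\fq_k)\}_{k\in K}$ be two-state bimodules. We call the elements of $K$ \emph{colours}. Put
\[
\Y=\bigoplus_{k\in K}\X_k^\circ\qand\T=\B\oplus\bigoplus_{m\geq1}\Y^{\otimes_\B m},
\]
and write the product $\otimes_\B$ of the algebra $\T$ as juxtaposition. Each $\X_k=\B\oplus\X_k^\circ$ is a sub-bimodule of $\T$. By the universal property of the tensor algebra, there are unique algebra homomorphisms $\fp\colon\T\to\B$ and $\fq\colon\T\to\D$ extending all the $\fp_k$ and all the $\fq_k$ respectively.

The \emph{c-free product} $\X\subset\T$ is the span of $\B$ and the words $y_1\cdots y_m$ with $y_i\in\X_{k_i}^\circ$ and $k_i\neq k_{i+1}$. With the restrictions of $\fp$ and $\fq$, it is a two-state bimodule. Let $\X(\ell,k)$ be the span of $\B$ and those of these words with $k_1\ne k$, and define $\X(r,k)$ likewise with $k_m\neq k$. Multiplication identifies $\X$ with $\X_k\otimes_\B\X(\ell,k)$ and with $\X(r,k)\otimes_\B\X_k$. For $x\in\X_k$, set
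\begin{align*}
\lambda_k(Z)(xt)&=Z(x)\,t &&(Z\in\L_\ell(\X_k),\ t\in\X(\ell,k)),\\
\rho_k(Z)(tx)&=t\,Z(x) &&(Z\in\L_r(\X_k),\ t\in\X(r,k)).
\end{align*}
Then $\lambda_k$ and $\rho_k$ are unital homomorphisms into $\L_\ell(\X)$ and $\L_r(\X)$, with $\lambda_k(L_b)=L_b$ and $\rho_k(R_b)=R_b$. The operators $\lambda_k(Z)$ and $\rho_k(Z)$ restrict to $Z$ on $\X_k$.
\end{cons}

\begin{defn}\label{defn:cbifree}
A family $\{(\A_{k,\ell},\A_{k,r})\}_{k\in K}$ of pairs of $\B$-algebras in a space is \emph{c-bi-free over $(\B,\D)$} if one can find two-state bimodules $\X_k$ and unital homomorphisms $\ell_k\colon\A_{k,\ell}\to\L_\ell(\X_k)$ and $r_k\colon\A_{k,r}\to\L_r(\X_k)$ such that passing to the images under $\lambda_k\circ\ell_k$ and $\rho_k\circ r_k$ preserves the joint distribution.
\end{defn}

As usual with amalgamation (cf.\ \cite[Section 6]{GS2}), the joint distribution consists of the values of $\bE$ and $\bF$ on all words in the given operators and the operators $L_b$ and $R_b$.

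\subsection{Operator-valued cumulants}

Let $\chi\colon\{1,\dots,n\}\to\{\ell,r\}$. The total order $\prec_\chi$ lists $\chi^{-1}(\ell)$ increasingly and then $\chi^{-1}(r)$ decreasingly. The words \emph{first}, \emph{last}, \emph{next}, \emph{preceding}, and \emph{interval}, when applied to indices, will refer to $\prec_\chi$. The set $\BNC(\chi)$ consists of the partitions that are non-crossing for $\prec_\chi$, and $1_\chi$ is the partition with one block.

Let $\pi\in\BNC(\chi)$. The \emph{gap} $G_i$ after an index $i$ is the set of indices strictly between $i$ and the next element of its block. If $i$ is last in its block, we put $G_i=\emptyset$. Every gap is a union of blocks. A block is \emph{interior} if it lies in a gap and \emph{exterior} otherwise. The exterior blocks are totally ordered by $\prec_\chi$.

A \emph{$\chi$-tuple} in a space is a tuple $\bZ=(Z_1,\dots,Z_n)$ with $Z_i\in\A_{\chi(i)}$, where the side $\chi(i)$ of each entry is part of the data. Sub-tuples $\bZ|_V=(Z_i)_{i\in V}$ are always listed in the usual order of the integers. For $b\in\B$, write
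\[
Z\tl b=\begin{cases}ZL_b&\text{if $Z$ is a left entry,}\\ R_bZ&\text{if $Z$ is a right entry.}\end{cases}
\]
This is an entry on the same side as $Z$. Moreover, $Z\tl1=Z$ and $(Z\tl b)\tl b'=Z\tl bb'$.

The following is the nested evaluation of \cite{S}, taken in the order $\prec_\chi$ and with a separate function for the exterior blocks.

\begin{defn}\label{defn:nested}
Let $f$ and $g$ be functions on tuples, with $f$ valued in $\B$ and $g$ valued in a unital algebra. If $\pi\in\BNC(\chi)$ has exterior blocks $V_1\prec_\chi\dots\prec_\chi V_m$, define recursively
\[
[f,g]_\pi(\bZ)=g\bigl((Z_i\tl b_i)_{i\in V_1}\bigr)\cdots g\bigl((Z_i\tl b_i)_{i\in V_m}\bigr),
\qquad b_i=[f,f]_{\pi|_{G_i}}(\bZ|_{G_i}),
\]
where $b_i=1$ if $G_i=\emptyset$. We call $b_i$ the \emph{value} of the gap $G_i$.
\end{defn}

\begin{defn}\label{defn:cumulants}
The \emph{operator-valued bi-free and c-bi-free cumulants} of a space are the $\B$-valued function $\kappa$ and the $\D$-valued function $\K$ such that, for every $\chi$ and every $\chi$-tuple $\bZ$,
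\begin{equation}\label{eq:mc}
\bE(Z_1\cdots Z_n)=\sum_{\pi\in\BNC(\chi)}[\kappa,\kappa]_\pi(\bZ)\qand
\bF(Z_1\cdots Z_n)=\sum_{\pi\in\BNC(\chi)}[\kappa,\K]_\pi(\bZ).
\end{equation}
The two left-hand sides are the \emph{moments} of $\bZ$.
\end{defn}

\begin{rem}\label{rem:triangular}
The terms of \eqref{eq:mc} with $\pi=1_\chi$ are $\kappa(\bZ)$ and $\K(\bZ)$. All other terms are computed from cumulants of shorter tuples of the form $(Z_i\tl b_i)_{i\in V}$. Hence \eqref{eq:mc} has exactly one solution.

For the same reason, if $\bZ$ and $\widehat\bZ$ are $\chi$-tuples in two spaces, induction on $|V|$ gives the following. The tuples $(Z_i\tl b_i)_{i\in V}$ and $(\widehat Z_i\tl b_i)_{i\in V}$ have the same moments for all non-empty $V$ and all $b_i\in\B$ if and only if they have the same cumulants for all such $V$ and $b_i$.
\end{rem}

\begin{rem}\label{rem:same}
We check that $\kappa$ and $\K$ are the functions $\kappa_{1_\chi}$ and $\K_{1_\chi}$ of \cite[Definitions 2.7 and 4.7]{GS2}. There the $\kappa_\pi$ are defined by M\"obius inversion, so that $\bE(Z_1\cdots Z_n)=\sum_\pi\kappa_\pi(\bZ)$. They are bi-multiplicative by \cite[Section 6]{CNS2}, which includes the following rules.
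\begin{enumerate}[(a)]
\item If the indices are split into intervals that are unions of blocks, then $\kappa_\pi$ is the product of its restrictions to these intervals, in the order $\prec_\chi$.
\item Let $G$ be such an interval containing neither the first nor the last index, and let $p$ immediately precede $G$. Then $\kappa_\pi(\bZ)$ is unchanged on deleting $G$ and replacing $Z_p$ by $Z_p\tl\kappa_{\pi|_G}(\bZ|_G)$.
\item If $v$ is the last index, replacing $Z_v$ by $Z_v\tl b$ multiplies $\kappa_{1_\chi}(\bZ)$ on the right by $b$.
\end{enumerate}
By (a) and (b), the $\kappa_\pi$ are obtained from the $\kappa_{1_\chi}$ as in Definition \ref{defn:nested}. Hence $\kappa_{1_\chi}=\kappa$.

The function $\K_{1_\chi}$ is defined by $\bF(Z_1\cdots Z_n)=\sum_\pi\K_\pi(\bZ)$, where $\K_\pi$ is evaluated as follows. Among the blocks nested in a given exterior block, one deletes the block $V$ with the largest minimum in the usual order, and replaces the immediately preceding entry $Z_p$ by $Z_p\tl\kappa(\bZ|_V)$. This is repeated until only exterior blocks remain, and their cumulants are multiplied in order. Here $V$ is an interval, because $u\prec_\chi w\prec_\chi v$ implies $w>\min(u,v)$. Let $G$ be the smallest gap containing $V$. Either $G$ is the gap after $p$, or $p$ is the last element of the exterior block of $\pi|_G$ preceding $V$. The deletion leaves $[\kappa,g]_\pi(\bZ)$ unchanged for any $g$: in the former case because $(Z_p\tl b)\tl b'=Z_p\tl bb'$, and in the latter by (c). Thus $\K_{1_\chi}$ solves \eqref{eq:mc} and equals $\K$.
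\end{rem}

\section{Twisted derivations on the tensor algebra}\label{sec:deriv}

In this section and the next, we keep the notation of Construction \ref{cons:product}. A \emph{left operator of colour $k$} is an element $Z$ of $\L_\ell(\X_k)$, and a \emph{right operator of colour $k$} is an element of $\L_r(\X_k)$. The side and the colour are part of the data. We write $\mu(Z)$ for $\lambda_k(Z)$ or $\rho_k(Z)$ accordingly. Note that $Z\tl b$ has the same side and colour as $Z$, and that $\mu(Z\tl b)=\mu(Z)\tl b$.

\begin{defn}\label{defn:partial}
For an operator $Z$ of colour $k$, define a linear map $\partial_Z\colon\T\to\T$ as follows. It vanishes on $\B$. For $y\in\X_j^\circ$ and $t\in\T$,
\begin{align*}
\partial_Z(yt)&=\delta_{jk}\,\bigl(Z(y)-Z(1)y\bigr)\,t&&\text{if $Z$ is a left operator},\\
\partial_Z(ty)&=\delta_{jk}\,t\,\bigl(Z(y)-yZ(1)\bigr)&&\text{if $Z$ is a right operator},
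\end{align*}
where the right-hand sides are read as $0$ when $j\neq k$.
\end{defn}

In the left case this is well defined because $\T=\B\oplus(\Y\otimes_\B\T)$ and $y\mapsto Z(y)-Z(1)y$ is right $\B$-linear. In the right case, $\T=\B\oplus(\T\otimes_\B\Y)$ and $y\mapsto Z(y)-yZ(1)$ is left $\B$-linear.

\begin{lem}\label{lem:leibniz}
Let $x\in\X$, $b\in\B$, and $t,t_1,\dots,t_m\in\T$. If $Z$ is a left operator, then
\begin{gather}
\mu(Z)x=Z(1)x+\partial_Z(x),\qquad \partial_{Z\tl b}(t)=\partial_Z(bt),\qquad\partial_Z(tb)=\partial_Z(t)b,\label{eq:left}\\
\partial_Z(t_1\cdots t_m)=\sum_{j=1}^m\partial_Z\bigl(\fp(t_1\cdots t_{j-1})\,t_j\bigr)\,t_{j+1}\cdots t_m.\label{eq:leibnizleft}
\end{gather}
If $Z$ is a right operator, then
\begin{gather}
\mu(Z)x=xZ(1)+\partial_Z(x),\qquad \partial_{Z\tl b}(t)=\partial_Z(t)b,\label{eq:right}\\
\partial_Z(t_1\cdots t_m)=\sum_{j=1}^m t_1\cdots t_{j-1}\,\partial_Z\bigl(t_j\,\fp(t_{j+1}\cdots t_m)\bigr).\label{eq:leibnizright}
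\end{gather}
\end{lem}

\begin{proof}
Let $Z$ be a left operator of colour $k$. If $x\in\X(\ell,k)$, then $\partial_Z(x)=0$ and $\mu(Z)x=Z(1)x$. If $x=yt$ with $y\in\X_k^\circ$ and $t\in\X(\ell,k)$, then $Z(1)x+\partial_Z(x)=Z(y)t=\mu(Z)x$. Such elements span $\X$, which proves the formula for $\mu(Z)$.

By definition, $\partial_Z(st)=\partial_Z(s)t$ whenever $s\in\ker\fp=\Y\T$. For arbitrary $s\in\T$, applying this to $s-\fp(s)$ gives
\[
\partial_Z(st)=\partial_Z(s)t+\partial_Z(\fp(s)t).
\]
As $\fp$ is multiplicative, \eqref{eq:leibnizleft} follows by induction on $m$. Reversing all products in these two arguments gives the formula for $\mu(Z)$ in \eqref{eq:right}, and \eqref{eq:leibnizright}.

The identities involving $b$ are read off from Definition \ref{defn:partial}. Indeed, for a left operator we have $(Z\tl b)(y)=Z(by)$, for a right operator we have $(Z\tl b)(y)=Z(y)b$, and in both cases $(Z\tl b)(1)=Z(1)b$.
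\end{proof}

\begin{defn}
For a tuple $\bZ=(Z_1,\dots,Z_n)$ of left and right operators of any colours, set
\[
C(\bZ)=\partial_{Z_1}\cdots\partial_{Z_{n-1}}\bigl(Z_n(1)\bigr)\in\T\qand c(\bZ)=\fp(C(\bZ))\in\B.
\]
\end{defn}

\begin{exam}
We have $C(Z_1)=Z_1(1)$. If $Z_1$ is a left operator and $Z_2$ has the same colour, then
\[
C(Z_1,Z_2)=Z_1(Z_2(1))-Z_1(1)Z_2(1).
\]
Applying $\fp$ and $\fq$ gives the covariances for $\bE$ and $\bF$. The product $Z_1(1)Z_2(1)$ need not lie in $\X$, which is the reason for working in $\T$.
\end{exam}

\begin{lem}\label{lem:C}
Let $\bZ=(Z_1,\dots,Z_n)$ be a tuple of left and right operators.
\begin{enumerate}[(i)]
\item If the colours of $Z_1,\dots,Z_n$ are not all equal, then $C(\bZ)=0$.
\item If $v$ is the last index, then replacing $Z_v$ by $Z_v\tl b$ changes $C(\bZ)$ to $C(\bZ)b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k$ be the colour of $Z_n$, and let $\T_k$ be the subalgebra of $\T$ generated by $\X_k$. Then $Z_n(1)\in\T_k$. By definition, $\partial_Z$ maps $\T_k$ into itself if $Z$ has colour $k$, and annihilates $\T_k$ otherwise.

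(ii) The replacement multiplies $C(Z_v,\dots,Z_n)$ on the right by $b$. If $v=n$, this is the identity $(Z_n\tl b)(1)=Z_n(1)b$. If $v<n$, then $Z_v$ is a right operator and it follows from \eqref{eq:right}. In either case $Z_1,\dots,Z_{v-1}$ are left operators, so $\partial_{Z_1},\dots,\partial_{Z_{v-1}}$ commute with right multiplication by $b$ by \eqref{eq:left}.
\end{proof}

\section{A moment expression in the tensor algebra}\label{sec:moment}

In this section, we show that $C$ satisfies a $\T$-valued version of \eqref{eq:mc}. The point is that the terms of the Leibniz rule correspond to the ways of adding one node to a bi-non-crossing partition.

\begin{thm}\label{thm:moment}
Let $\bZ=(Z_1,\dots,Z_n)$ be a tuple of operators of any colours, with sides given by $\chi$. Then, in $\T$,
\[
\mu(Z_1)\cdots\mu(Z_n)1=\sum_{\pi\in\BNC(\chi)}[c,C]_\pi(\bZ).
\]
\end{thm}

\begin{proof}
We use induction on $n$. For $n=1$, both sides equal $Z_1(1)$. Let $n\geq2$. For a bi-non-crossing partition $\sigma$ of $\{2,\dots,n\}$, put $x_\sigma=[c,C]_\sigma(Z_2,\dots,Z_n)$. By the induction hypothesis,
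\[
x:=\mu(Z_2)\cdots\mu(Z_n)1=\sum_\sigma x_\sigma .
\]
Fix $\sigma$, and let $V_1\prec_\chi\dots\prec_\chi V_m$ be its exterior blocks. By Definition \ref{defn:nested},
\[
x_\sigma=t_1\cdots t_m,\qquad t_j=C\bigl((Z_i\tl b_i)_{i\in V_j}\bigr),
\]
where the $b_i$ are the values of the gaps of $\sigma$.

The index $1$ is first if $\chi(1)=\ell$ and last if $\chi(1)=r$. Adding it to a block $V$ of $\sigma$ therefore creates a crossing exactly when an element of $V$ lies between two elements of another block, that is, when $V$ is interior. So the elements of $\BNC(\chi)$ that restrict to $\sigma$ are $\pi_0,\pi_1,\dots,\pi_m$, where $\pi_0$ has $\{1\}$ as a block and $\pi_j$, for $j\geq1$, is obtained by adding $1$ to $V_j$.

Suppose $\chi(1)=\ell$. Then $[c,C]_{\pi_0}(\bZ)=Z_1(1)x_\sigma$. For $j\geq1$, the exterior blocks of $\pi_j$ are $\{1\}\cup V_j,V_{j+1},\dots,V_m$, and the gaps after $2,\dots,n$ are the same as in $\sigma$. The restriction of $\sigma$ to the gap after $1$ has exterior blocks $V_1,\dots,V_{j-1}$, so this gap has value $b=\fp(t_1)\cdots\fp(t_{j-1})$. By \eqref{eq:left},
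\[
[c,C]_{\pi_j}(\bZ)=\partial_{Z_1\tl b}(t_j)\,t_{j+1}\cdots t_m=\partial_{Z_1}\bigl(\fp(t_1\cdots t_{j-1})\,t_j\bigr)\,t_{j+1}\cdots t_m.
\]
Hence \eqref{eq:leibnizleft} gives $\sum_{j=0}^m[c,C]_{\pi_j}(\bZ)=Z_1(1)x_\sigma+\partial_{Z_1}(x_\sigma)$. Summing over $\sigma$ yields $Z_1(1)x+\partial_{Z_1}(x)$, which is $\mu(Z_1)x$ since $x\in\X$.

Suppose $\chi(1)=r$. Then $[c,C]_{\pi_0}(\bZ)=x_\sigma Z_1(1)$. For $j\geq1$, the exterior blocks of $\pi_j$ are $V_1,\dots,V_{j-1},V_j\cup\{1\}$, and the gap after $1$ is empty. The only gap that can change is the one after the last element of $V_j$. It was empty in $\sigma$, and in $\pi_j$ it has value $\fp(t_{j+1})\cdots\fp(t_m)$. By Lemma \ref{lem:C}(ii), applied to the tuple defining $t_j$,
\[
[c,C]_{\pi_j}(\bZ)=t_1\cdots t_{j-1}\,\partial_{Z_1}\bigl(t_j\,\fp(t_{j+1}\cdots t_m)\bigr).
\]
Hence \eqref{eq:leibnizright} gives $\sum_{j=0}^m[c,C]_{\pi_j}(\bZ)=x_\sigma Z_1(1)+\partial_{Z_1}(x_\sigma)$. Summing over $\sigma$ yields $xZ_1(1)+\partial_{Z_1}(x)=\mu(Z_1)x$.
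\end{proof}

\begin{cor}\label{cor:formula}
For $\bZ$ as in Theorem \ref{thm:moment}, the cumulants in $\L(\X)$ are
\[
\kappa(\mu(Z_1),\dots,\mu(Z_n))=\fp(C(\bZ))\qand\K(\mu(Z_1),\dots,\mu(Z_n))=\fq(C(\bZ)).
\]
In particular, both vanish unless $Z_1,\dots,Z_n$ have the same colour.
\end{cor}

\begin{proof}
Since $\fp$ and $\fq$ are algebra homomorphisms, Definition \ref{defn:nested} gives
\[
\fp\circ[c,C]_\pi=[c,c]_\pi\qand\fq\circ[c,C]_\pi=[c,\fq\circ C]_\pi .
\]
Applying $\fp$ and $\fq$ to Theorem \ref{thm:moment} thus shows that the pair $(c,\fq\circ C)$ solves the recursion \eqref{eq:mc}, with the moments of $(\mu(Z_1),\dots,\mu(Z_n))$ on the left. Because $\mu(Z\tl b)=\mu(Z)\tl b$, the cumulants of $(\mu(Z_1),\dots,\mu(Z_n))$, viewed as functions of $\bZ$, solve the same recursion. The two solutions agree by induction on $n$, as in Remark \ref{rem:triangular}. The final assertion is Lemma \ref{lem:C}(i).
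\end{proof}

\section{Vanishing of mixed operator-valued cumulants}\label{sec:main}

It remains to pass from $\L(\X)$ to an arbitrary space. For this we use the representation of \cite[Theorem 3.2.4]{CNS2} and \cite[Theorem 3.5]{GS2}, whose short proof we include.

\begin{lem}\label{lem:rep}
For every space $(\A,\bE,\bF,\varepsilon)$, there are a two-state bimodule $\X_0$ and a unital homomorphism $\theta\colon\A\to\L(\X_0)$ that preserves both expectations and satisfies $\theta(L_b)=L_b$ and $\theta(R_b)=R_b$. Consequently, $\theta(\A_\ell)\subset\L_\ell(\X_0)$ and $\theta(\A_r)\subset\L_r(\X_0)$.
\end{lem}

\begin{proof}
Let $\N$ be the left ideal of $\A$ generated by $\{L_b-R_b\}_{b\in\B}$, and let $\theta$ be the action of $\A$ on $\X_0=\A/\N$ by left multiplication. Make $\X_0$ a bimodule by $b[Z]b'=[L_bR_{b'}Z]$. The maps $\bE$ and $\bF$ vanish on $\N$, so they induce bimodule maps $\fp_0\colon\X_0\to\B$ and $\fq_0\colon\X_0\to\D$. The map $b\mapsto[L_b]$ is a right inverse of $\fp_0$, and it is a bimodule map since
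\[
b_1[L_b]b_2=[L_{b_1b}R_{b_2}]=[L_{b_1bb_2}].
\]
Thus $\X_0=\B\oplus\ker\fp_0$, with $1=[1]$ and $\fq_0(1)=1$. Finally, $\theta(Z)(1)=[Z]$, so $\theta$ preserves both expectations.
\end{proof}

We can now prove \cite[Theorem 6.4]{GS2}.

\begin{thm}\label{thm:main}
Let $\{(\A_{k,\ell},\A_{k,r})\}_{k\in K}$ be a family of pairs of $\B$-algebras in a space $(\A,\bE,\bF,\varepsilon)$. The following are equivalent.
\begin{enumerate}[(i)]
\item The family is c-bi-free over $(\B,\D)$.
\item For every $n\geq2$, every $\chi\colon\{1,\dots,n\}\to\{\ell,r\}$, every non-constant $\omega\colon\{1,\dots,n\}\to K$, and all $Z_i\in\A_{\omega(i),\chi(i)}$,
\[
\kappa(Z_1,\dots,Z_n)=\K(Z_1,\dots,Z_n)=0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Given homomorphisms $\ell_k$ and $r_k$ and a tuple $\bZ$ with $Z_i\in\A_{\omega(i),\chi(i)}$, let $\widehat\bZ$ be its image in $\L(\X)$. That is, with $k=\omega(i)$, the entry $\widehat Z_i$ is $\lambda_k(\ell_k(Z_i))$ if $\chi(i)=\ell$ and $\rho_k(r_k(Z_i))$ if $\chi(i)=r$.

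Assume (i), and choose $\ell_k$ and $r_k$ as in Definition \ref{defn:cbifree}. By Remark \ref{rem:triangular}, $\bZ$ and $\widehat\bZ$ have the same cumulants. By Corollary \ref{cor:formula}, these vanish when $\omega$ is not constant.

Assume (ii). Let every $\X_k$ be a copy of the bimodule $\X_0$ of Lemma \ref{lem:rep}, and let $\ell_k$ and $r_k$ be the restrictions of $\theta$. Then $\widehat{L_b}=L_b$ and $\widehat{R_b}=R_b$, so $\widehat{Z\tl b}=\widehat Z\tl b$.

If $\omega$ is constant with value $k$, then each $\widehat Z_i$ restricts to $\theta(Z_i)$ on $\X_k$, so $\bZ$ and $\widehat\bZ$ have the same moments. As this holds for all tuples from the $k^{\mathrm{th}}$ pair, Remark \ref{rem:triangular} shows that $\bZ$ and $\widehat\bZ$ have the same cumulants. If $\omega$ is not constant, the cumulants of $\bZ$ vanish by (ii), and those of $\widehat\bZ$ vanish by Corollary \ref{cor:formula}.

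Thus $\bZ$ and $\widehat\bZ$ always have the same cumulants, and hence the same moments by Remark \ref{rem:triangular}. Since the operators $L_b$ and $R_b$ are among the permitted entries, the joint distributions agree. This is (i).
\end{proof}

\begin{rem}
Taking $\D=\B$, $\bF=\bE$, and $\fq_k=\fp_k$ gives the characterization of bi-freeness with amalgamation in \cite[Theorem 8.1.1]{CNS2}. Taking $\B=\D=\mathbb{C}$ gives the cumulant characterization of \cite{GS1}, and making both specializations gives that of \cite{CNS1}.
\end{rem}

\end{document}
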